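# The Complexity of Bounded Context Switching in Valence Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded context switching is the classical underapproximation for concurrent recursive programs. It applies to all valence systems, whose storage is described by a finite graph. Reachability under a context bound is in NP for every graph, but its exact complexity has been open, already for the path on four vertices.

We determine the complexity for every graph. The problem is NL-complete for cliques, P-complete for all other chordal graphs, and NP-complete if there is an induced four-cycle. For all remaining graphs, such as the pentagon, it is polynomial-time equivalent to satisfiability of formulas of size $N$ and treewidth $\log^2N$. In this case it can be solved in time $N^{O(\log N)}$. Under the Exponential Time Hypothesis this bound is optimal, so the problem is neither in P nor NP-complete.

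The classification extends to every class of graphs closed under induced subgraphs. It also settles the complexity of the subset sum problem in every graph group.

## 1 Introduction

A recursive program with several threads has one call stack per thread, and two stacks already make reachability undecidable [17]. The best-known remedy is *bounded context switching* [16], which searches only those runs that change the active stack at most a given number of times.

Meyer, Muskalla, and Zetzsche [14] carried this idea over to *valence systems*. Here a finite graph specifies the storage, and suitable graphs yield stacks, counters, and their combinations. They showed that reachability under a context bound is always in NP. They also showed that it is NL-complete for cliques, in P for transitive forests, and NP-complete in the presence of an induced four-cycle. All other graphs were left open, beginning with the path on four vertices.

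Shetty, Krishna, and Zetzsche [19] later classified the complexity of a more permissive restriction, scope-boundedness, for every graph. They pointed out that no such picture was available for context bounds. The same gap occurs in group theory: Lohrey and Zetzsche [12] classified the knapsack problem for all graph groups, but the subset sum problem only for transitive forests and for graphs with an induced four-cycle.

**Contribution.** We close both gaps. The open graphs fall into two groups.

For chordal graphs, we give a polynomial-time algorithm. The other open graphs have an induced cycle of length at least five, but none of length four. For these, we prove that the problem is equivalent to satisfiability at treewidth $\log^2N$ (Corollary 4.2). Thus, under the Exponential Time Hypothesis, bounded context switching has no dichotomy between P and NP-complete.

We also treat the setting where the graph is part of the input and comes from a class. The same four complexities occur, for every class closed under induced subgraphs (Theorem 4.1). The classification of subset sum is Corollary 4.3.

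Both algorithms compose summaries of subruns. For a chordal graph, a summary needs constantly many numbers. Without induced four-cycles, logarithmically many suffice. For the matching lower bound, we show that a long induced cycle provides a stack together with logarithmically many registers.

**Related work.** Our first step, a bound on the length of runs, follows the saturation and block arguments of [14], the former going back to Benois [3]. The logarithmic bound adapts the usual halving argument for hyperbolic spaces. The role of four-cycles in the hyperbolicity of graph products is known from [13], and subset sum in hyperbolic groups is in P [15]. Kisfaludi-Bak [11] obtained running times $N^{\Theta(\log N)}$ for problems on hyperbolic intersection graphs. Satisfiability at polylogarithmic treewidth was studied by Allender et al. [1].

Chordality is also the boundary for decidability of subgroup membership in graph groups, by Kapovich, Weidmann, and Myasnikov [8] and by recent work of Kazachkov [9]. We do not use these two results.

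## 2 Preliminaries

**Graphs.** A graph $\Gamma=(V,I)$ is finite and undirected, and a vertex may be *looped*. Two vertices are *adjacent* if they are distinct and joined by an edge. Cliques, anti-cliques, induced cycles, and induced matchings refer to adjacency, so they ignore loops. An *induced matching of size $m$* is a set of $2m$ vertices that induces $m$ disjoint edges.

A graph is *chordal* if it has no induced cycle of length at least four. A vertex is *simplicial* if its neighbors form a clique. By Dirac's theorem [4], a chordal graph that is not a clique has two distinct non-adjacent simplicial vertices.

**Valence systems.** Let $X_\Gamma=\{v^+,v^-\mid v\in V\}$. The congruence $\equiv$ on $X_\Gamma^*$ is generated by

- $v^+v^-\equiv\varepsilon$ for all $v$,
- $v^-v^+\equiv\varepsilon$ for looped $v$,
- $xy\equiv yx$ for letters $x,y$ of adjacent vertices.

A *valence system* over $\Gamma$ is a finite automaton with an initial state $q_{\rm init}$, a final state $q_{\rm fin}$, and transitions labeled by words over $X_\Gamma$. A run from $q_{\rm init}$ to $q_{\rm fin}$ is *accepting* if its label $w$ satisfies $w\equiv\varepsilon$. For example, two non-adjacent unlooped vertices give a stack, an unlooped four-cycle gives two stacks, and a clique gives independent counters.

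**Heaps.** The *graph group* $G$ of $\Gamma$ has generators $V$ and relations $uv=vu$ for adjacent $u,v$. We read $v^\pm$ as $v^{\pm1}\in G$. A *syllable* is a power $v^e$ with $e\ne0$. A product of syllables is *reduced* if between any two syllables of the same vertex $v$ there is one whose vertex is neither $v$ nor adjacent to $v$.

We use the normal form theorem [6]. Every $g\in G$ is a reduced product, uniquely up to swapping neighboring syllables of adjacent vertices. This product is obtained from any other by such swaps, merging neighboring syllables of the same vertex, and deleting zeroth powers.

Put $\sigma<\tau$ if the syllable $\sigma$ precedes $\tau$ in the reduced product and their vertices are not adjacent, and take the transitive closure. The resulting partial order is the *heap* of $g$. The definitions give three facts:

- Incomparable syllables have adjacent vertices.
- If $\tau$ covers $\sigma$, their vertices are distinct and non-adjacent.
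- Right multiplication by $v^{\pm1}$ changes the exponent of the maximal $v$-syllable and deletes it if the exponent becomes zero. If no $v$-syllable is maximal, it adds a new maximal syllable.

In particular, the order between two syllables does not change while both exist.

Let $G^+$ be the submonoid generated by all $v\in V$ and the inverses of looped vertices. It consists of the elements whose syllables of unlooped vertices have positive exponents. We write $g\xrightarrow{w}h$ if $h=gw$ and $gu\in G^+$ for every prefix $u$ of $w$. This implies $zg\xrightarrow{w}zh$ for all $z\in G^+$.

**Pairings.** A *pairing* of $w$ partitions its positions into pairs, subject to two conditions. First, each pair reads $v^+v^-$, or $v^-v^+$ with $v$ looped. Second, pairs $(p,q)$ and $(p',q')$ that *cross*, meaning $p<p'<q<q'$, belong to adjacent vertices. The *interface* of a factor $u$ of $w$ is the subword of those letters of $u$ whose partners lie outside $u$.

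**Lemma 2.1.**

1. *Equivalent words induce the same relation on $G^+$.*
2. *In a word with a pairing, every factor is equivalent to its interface.*
3. *We have $w\equiv\varepsilon$ iff $1\xrightarrow{w}1$ iff $w$ has a pairing.*

*Proof.* (1) The words $v^+v^-$, and $v^-v^+$ for looped $v$, induce the identity. The only letter that can leave $G^+$ is an unlooped $v^-$, and it does so exactly if no $v$-syllable is maximal. By the facts above, a letter of an adjacent vertex does not affect this condition. So the commutation relations are respected as well.

(2) Take a closest pair inside the factor. Every letter between its ends belongs to a crossing pair and hence commutes with them. Cancel the pair and repeat.

(3) By (1) and (2), it remains to construct a pairing from $1\xrightarrow{w}1$. Pair each letter that decreases the absolute value of a syllable's exponent with the latest unpaired letter that increased it or created the syllable. Crossing pairs $(p,q)$ and $(p',q')$ then belong to different syllables $\sigma$ and $\tau$. Both exist between $p'$ and $q$. Moreover, $\tau$ is maximal just after $p'$, and $\sigma$ is maximal just before $q$. Thus they are incomparable, and their vertices are adjacent. ∎

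## 3 Context-bounded runs in valence systems

**Contexts.** A *context* is a word whose vertices form an anti-clique. The following problem was introduced in [14]. There, one counts the switches in the greedy left-to-right factorization into contexts. This is equivalent, since the greedy factorization has the fewest factors.

> **Reachability under bounded context switching** ($\mathsf{BCSREACH}$)
>
> **Given:** A graph $\Gamma$, a valence system $\mathcal A$ over $\Gamma$, and $k\ge1$ in unary.
>
> **Decide:** Is there an accepting run whose label is a product of at most $k$ contexts?

We write $\mathsf{BCSREACH}(\Gamma)$ for a fixed graph, and $\mathsf{BCSREACH}(\mathcal G)$ if the input graph comes from a class $\mathcal G$. We use these known bounds.

**Theorem 3.1** ([14]). *$\mathsf{BCSREACH}$ is in NP. The problem $\mathsf{BCSREACH}(\Gamma)$ is NL-complete if $\Gamma$ is a clique and P-hard otherwise. It is NP-complete if $\Gamma$ has an induced four-cycle.*

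**Short runs.** We first trade the context bound for a length bound.

**Lemma 3.2.** *Fix $m$. Given an instance whose graph has no induced matching of size $m$, one can compute in polynomial time a valence system $\mathcal B$ over $\Gamma$ and a unary number $\ell$ with the following properties. The instance is positive iff $\mathcal B$ has an accepting run. In that case, $\mathcal B$ has one with at most $\ell$ letters.*

*Proof.* Assume that each transition reads at most one letter, and let $Q$ be the set of states. The graph has $|V|^{O(m)}$ maximal anti-cliques [2], and they can be listed in time polynomial in their number and $|V|$ [20].

For each maximal anti-clique $U$, restrict $\mathcal A$ to the letters of $U$ and saturate it. That is, whenever a path from $p$ to $q$ reads $v^+v^-$, or $v^-v^+$ with $v$ looped, add an $\varepsilon$-transition from $p$ to $q$.

The system $\mathcal B$ has $k$ layers, each containing a copy of every saturated system. An $\varepsilon$-transition leads from each copy of a state to each copy of that state in the next layer. Fresh initial and final states are attached to the first and last layer. Every transition added by saturation stands for a word over $U$ that is equivalent to $\varepsilon$. This proves the first property.

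Now take an accepting run of $\mathcal B$ with the fewest letters, and a pairing of its label. Two pairs that each have an end in the same layer cannot cross. No pair lies within one layer: a closest such pair would consist of consecutive letters, and saturation would shorten the run.

Hence the pairs joining layers $i<j$ are nested. A letter between two of their left ends has its partner between the corresponding right ends, and vice versa. So these pairs form a factor $a_1\cdots a_t$ in layer $i$ and a factor $b_t\cdots b_1$ in layer $j$, where $a_s$ is paired with $b_s$.

For $0\le s\le t$, record the state after $a_1\cdots a_s$ and the state before $b_s\cdots b_1$. If two records agree, we can delete the letters between them in both factors. The shorter run still has a pairing, so it is accepting. Therefore $t<|Q|^2$, and $\ell=k^2|Q|^2$ suffices. ∎

## 4 Main results

The new complexity in our classification is that of the following problem. A *tree decomposition* of a formula in conjunctive normal form is a tree of sets of variables, called bags. The variables of each clause must lie in a common bag, and the bags containing any one variable must be connected.

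> **Satisfiability at treewidth $\log^2$** ($\mathsf{TWSAT}$)
>
> **Given:** A 3-CNF formula with a tree decomposition whose bags have size at most $\log^2N$, where $N$ is the input length.
>
> **Decide:** Is the formula satisfiable?

By padding, a constant factor in the bag size makes no difference. Two problems are *equivalent* if they reduce to each other by polynomial-time many-one reductions.

We call a class of graphs *tame* if its graphs have no induced four-cycle and their cliques and induced matchings have bounded size.

**Theorem 4.1.** *Let $\mathcal G$ be a non-empty class of graphs closed under induced subgraphs. Then $\mathsf{BCSREACH}(\mathcal G)$ is*

1. *NL-complete if $\mathcal G$ is tame and consists of cliques,*
2. *P-complete if $\mathcal G$ is tame, consists of chordal graphs, and contains a non-clique,*
3. *equivalent to $\mathsf{TWSAT}$ if $\mathcal G$ is tame and contains a non-chordal graph,*
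4. *NP-complete if $\mathcal G$ is not tame.*

Applying this to the induced subgraphs of a single graph answers the question of [14].

**Corollary 4.2.** *For every graph $\Gamma$, the problem $\mathsf{BCSREACH}(\Gamma)$ is*

1. *NL-complete if $\Gamma$ is a clique,*
2. *P-complete if $\Gamma$ is chordal and not a clique,*
3. *equivalent to $\mathsf{TWSAT}$ if $\Gamma$ is not chordal and has no induced four-cycle,*
4. *NP-complete if $\Gamma$ has an induced four-cycle.*

**Graph groups.** The *subset sum problem* of a group asks, for words $g_1,\dots,g_m,g$ over the generators and their inverses, whether $g=g_1^{e_1}\cdots g_m^{e_m}$ for some $e_1,\dots,e_m\in\{0,1\}$.

**Corollary 4.3.** *Subset sum in the graph group of $\Gamma$ is in P if $\Gamma$ is chordal, NP-complete if $\Gamma$ has an induced four-cycle, and equivalent to $\mathsf{TWSAT}$ otherwise.*

**Discussion of results.** The statements above are unconditional. Separating the third case from its neighbors requires a complexity assumption.

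Dynamic programming solves $\mathsf{TWSAT}$ in time $N^{O(\log N)}$. The Exponential Time Hypothesis (ETH) [7] excludes time $2^{o(m)}$ for 3-SAT with $m$ variables. Any such formula becomes an instance of $\mathsf{TWSAT}$ with a single bag when padded to length $N=2^{\Theta(\sqrt m)}$. So under ETH, the problems in the third case have no $N^{o(\log N)}$ algorithm, and they are not NP-hard.

The path on four vertices is chordal, so its problem is P-complete for every placement of loops. For the same graph, scope-bounded reachability with the bound in the input is PSPACE-complete [19], and unrestricted reachability is undecidable [21].

## 5 Parses of small width

In this section, $w\equiv\varepsilon$ is a non-empty word with at most $\ell$ letters, and $\omega$ bounds the size of cliques in $\Gamma$. An element of $G^+$ is *$s$-small* if it has at most $s$ syllables and all exponents have absolute value at most $\ell$.

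**Definition 5.1.** A pair $(x,y)$ of elements of $G^+$ is *composed of* $(x_1,y_1)$ and $(x_2,y_2)$ if there are $z_1,z_2\in G^+$ with
$$x=z_1x_1,\qquad z_1y_1=z_2x_2,\qquad z_2y_2=y.$$
A *parse of width $s$* is a binary tree of factors of $w$. Its root is $w$, its leaves are the letters, and each inner node is the concatenation of its children. Each node $u$ carries a pair $(x,y)$ of $s$-small elements with $x\xrightarrow{u}y$. The root carries $(1,1)$, and the pair of each inner node is composed of those of its children.

**Chordal graphs.** Here the width does not depend on $\ell$.

**Proposition 5.2.** *If $\Gamma$ is chordal, then $w$ has a parse of width $\omega$.*

*Proof.* Fix a pairing of $w$. Call a factor *flat* if the vertices of its interface form a clique. Single letters and $w$ itself are flat. We claim that if $w=u_1\cdots u_m$ with $m\ge2$ and all $u_i$ flat, then some $u_iu_{i+1}$ is flat.

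Choose a flat product $u_a\cdots u_b$ with $b-a\ge1$ minimal, and suppose $b>a+1$. Let $S$ be the set of vertices in its interface. Let $U\supseteq S$ be the set of vertices in the interfaces of $u_a,\dots,u_b$. Then $U$ is not a clique, since otherwise $u_au_{a+1}$ would be flat. By Dirac's theorem, some $v\in U\setminus S$ is simplicial in the subgraph on $U$. Let $K$ be the clique formed by $v$ and its neighbors in $U$.

As $v\in U\setminus S$, some $v$-pair joins factors $u_i$ and $u_j$ with $a\le i<j\le b$. The interfaces of $u_i$ and $u_j$ are over cliques containing $v$, and hence over $K$. A pair that leaves $u_{i+1}\cdots u_{j-1}$ either ends in $u_i$ or $u_j$, or crosses the $v$-pair. In each case its vertex lies in $K$. Thus $u_iu_j$ is flat if $j=i+1$, and $u_i\cdots u_{j-1}$ is flat otherwise. Both contradict minimality, which proves the claim.

By repeated merging, we obtain a binary tree of flat factors. By Lemma 2.1, each node $u$ is equivalent to a word
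$$\prod_{v\in K}(v^-)^{a_v}\prod_{v\in K}(v^+)^{b_v},$$
where $K$ is a clique and $a_v,b_v\le\ell$. For the root, we take the empty word. Give $u$ the pair $x=\prod v^{a_v}$, $y=\prod v^{b_v}$, so that $x\xrightarrow{u}y$.

At an inner node, the concatenation of the displayed words of the two children also leads from $x$ to $y$. Hence $z_1=xx_1^{-1}$ and $z_2=z_1y_1x_2^{-1}$ lie in $G^+$, and $z_2y_2=y$. ∎

**Graphs without four-cycles.** For a set $D$ of syllables in a heap, let the *height* $h(D)$ be the largest size of a chain in $D$. We write $h(g)$ for the height of the whole heap of $g$.

**Lemma 5.3.** *Suppose $\Gamma$ has no induced four-cycle. Let $D,D'$ be downward closed subsets of the heap of $g$. Then*

1. *$h(D\cap D')\ge\min(h(D),h(D'))-1$, and*
2. *every chain outside $D$ has at most $h(g)-h(D)+2$ elements.*

*Proof.* We first show:
$$\text{if }\sigma<\tau\text{ and }\sigma'<\tau',\text{ then }\sigma<\tau'\text{ or }\sigma'<\tau.\tag{$*$}$$
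Otherwise, every syllable in the interval $[\sigma,\tau]$ is incomparable with every syllable in $[\sigma',\tau']$. Take a covering pair in each interval. The vertices within each pair are distinct and non-adjacent, whereas vertices from different pairs are adjacent. This is an induced four-cycle.

(1) Let $\sigma_1<\dots<\sigma_m$ and $\tau_1<\dots<\tau_m$ be chains in $D$ and $D'$, where we may assume $m\ge2$. By $(*)$, we have $\sigma_{m-1}<\tau_m$ or $\tau_{m-1}<\sigma_m$. So the first $m-1$ elements of one chain lie in both sets.

(2) Let $\sigma_1<\dots<\sigma_m$ be a longest chain in $D$, and let $\tau_1<\dots<\tau_t$ be a chain outside $D$. We may assume $m,t\ge2$. Since $\tau_1<\sigma_m$ is impossible, $(*)$ gives $\sigma_{m-1}<\tau_2$. Hence $(m-1)+(t-1)\le h(g)$. ∎

**Proposition 5.4.** *If $\Gamma$ has no induced four-cycle, then $w$ has a parse of width $\omega(\lceil\log\ell\rceil+4)$.*

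*Proof.* Let $g_t\in G^+$ be the value of the first $t$ letters. For $i<j$, let $D_{ij}$ be the set of syllables of $g_i$ that are not touched by the letters at positions $i+1,\dots,j$. A syllable below an untouched one is never maximal. So $D_{ij}$ is downward closed in each of $g_i,\dots,g_j$. Also, $D_{ij}=D_{it}\cap D_{tj}$ for $i<t<j$.

Suppose that $g_i,\dots,g_j$ all have height at least $r$ and that $j-i\le2^e$. Then
$$h(D_{ij})\ge r-1-e.\tag{1}$$
For $e=0$, this holds because one letter touches only a maximal syllable. For the inductive step, split the interval at its midpoint $t$ and apply Lemma 5.3(1) in the heap of $g_t$.

Call $[i,j]$ *balanced* if $h(g_i)$ and $h(g_j)$ exceed the minimum height on $[i,j]$ by at most one. The interval $[0,|w|]$ is balanced. If $[i,j]$ is balanced and $j-i\ge2$, choose an interior point $t$ of least height. Heights change by at most one per letter, so $h(g_t)$ differs by at most one from both $h(g_i)$ and $h(g_j)$. Therefore $[i,t]$ and $[t,j]$ are balanced. This defines the tree.

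For a node $[i,j]$, let $d_{ij}$ be the product of the syllables in $D_{ij}$, and put $x=d_{ij}^{-1}g_i$ and $y=d_{ij}^{-1}g_j$. For each $t\in[i,j]$, the element $d_{ij}^{-1}g_t$ is the product of the remaining syllables of $g_t$, so it lies in $G^+$. Hence the factor of this node leads from $x$ to $y$. At an inner node split at $t$, the elements $z_1=d_{ij}^{-1}d_{it}$ and $z_2=d_{ij}^{-1}d_{tj}$ lie in $G^+$ and witness composition.

By (1) and Lemma 5.3(2), chains in $x$ and $y$ have at most $\lceil\log\ell\rceil+4$ elements. So each of these heaps is a union of that many antichains, and an antichain has at most $\omega$ elements. ∎

## 6 Decision procedure

Let $\mathcal G$ be tame, and compute $\mathcal B$ and $\ell$ by Lemma 3.2. Let $s$ be the width given by Proposition 5.2 if $\mathcal G$ consists of chordal graphs, and by Proposition 5.4 otherwise.

**Summaries.** A *summary* is a tuple $(p,x,y,q)$ of states $p,q$ of $\mathcal B$ and $s$-small elements $x,y$. It is an *axiom* if some path from $p$ to $q$ reads a word $u$ with $|u|\le1$ and $x\xrightarrow{u}y$. There is one rule. From $(p,x_1,y_1,p')$ and $(p',x_2,y_2,q)$, derive $(p,x,y,q)$ if $(x,y)$ is composed of $(x_1,y_1)$ and $(x_2,y_2)$.

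By induction, every derivable summary $(p,x,y,q)$ is realized by a path from $p$ to $q$ whose label leads from $x$ to $y$. Conversely, a parse of the label of an accepting run is a derivation of the *goal* $(q_{\rm init},1,1,q_{\rm fin})$. If that label is empty, the goal is an axiom. So the instance is positive iff the goal is derivable, and then it has a derivation with at most $\ell$ leaves.

To check an application of the rule, it suffices to reduce $xx_1^{-1}$ and $yy_2^{-1}$ and to test one equation in $G$. For input length $N$, this takes polynomial time and space $O(s\log N)$.

**Proposition 6.1.** *If $\mathcal G$ is tame and consists of chordal graphs, then $\mathsf{BCSREACH}(\mathcal G)$ is in P.*

*Proof.* Since $s$ is constant, there are polynomially many summaries. We close the set of axioms under the rule. ∎

**Proposition 6.2.** *If $\mathcal G$ is tame, then $\mathsf{BCSREACH}(\mathcal G)$ reduces to $\mathsf{TWSAT}$.*

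*Proof.* A summary now has $O(\log^2N)$ bits. We balance derivations in the standard way [18]. A *claim* $\langle A\mid B\rangle$ states that the summary $A$ is derivable if $B$ is. It is *trivial* if $A=B$. It is *justified* by the three claims
$$\langle A\mid C\rangle,\qquad\langle C_1\mid B\rangle,\qquad\langle C_2\mid B'\rangle$$
if $B'$ is an axiom and the rule derives $C$ from $C_1$ and $C_2$, in either order.

Consider a derivation of $A$ with $t\ge1$ inner nodes and a marked leaf $B$. On the path from $A$ to $B$, choose a node $C$ with child $C_1$ on the path such that the parts above $C$ and from $C_1$ downward each have at most $t/2$ inner nodes. Below the other child $C_2$, mark the leaf $B'$ reached by always entering the larger subtree. When this third part is split in turn, all three of its pieces have at most half its size. So sizes halve at least every two steps.

Hence the instance is positive iff the complete ternary tree of depth $2\lceil\log\ell\rceil+2$ can be labeled by claims as follows. The root is $\langle\text{goal}\mid B\rangle$ for an axiom $B$, and every node is trivial or justified by its children.

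This tree has polynomial size. The condition at a node involves at most four labels and can be checked in polynomial time and space $O(\log^2N)$. It is therefore computed by a layered circuit of polynomial size and width $O(\log^2N)$, which we can construct.

Take a variable for each bit of each label and for each gate, and express the circuits in 3-CNF. For each node, form a bag from its label and those of its children. Attach to it a path of bags that in addition contain two consecutive layers of its circuit. This is a tree decomposition with bags of size $O(\log^2N)$. ∎

## 7 Hardness

We begin with classes that are not tame.

**Proposition 7.1.** *If $\mathcal G$ is closed under induced subgraphs and not tame, then $\mathsf{BCSREACH}(\mathcal G)$ is NP-hard.*

*Proof.* Induced four-cycles are covered by Theorem 3.1.

If cliques are unbounded, then $\mathcal G$ contains all looped or all unlooped cliques. We reduce from exact cover, with one vertex per element. For each set, the system may read $v^+$ for all its elements $v$. At the end, it reads each $v^-$ once. The system is acyclic, so we can choose $k$ large enough to allow all runs.

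If induced matchings are unbounded, then $\mathcal G$ contains matchings of every size with one fixed loop pattern on all edges. We reduce from SAT, with the two literals of each variable as the ends of one edge. For each clause, the system chooses a literal $v$ and reads $v^+v^-$. The label is a single context iff the choices are consistent, so we take $k=1$. ∎

Our main lower bound is the following.

**Proposition 7.2.** *If $\Gamma$ has an induced cycle of length $n\ge5$, then $\mathsf{TWSAT}$ reduces to $\mathsf{BCSREACH}(\Gamma)$. The reduction produces acyclic systems.*

**General idea and challenge.** Identify the cycle with $\mathbb Z/n\mathbb Z$ and call its vertices *colors*. An *event* is an opening $i^+$ or a closing $i^-$. We *rewrite* sequences of events by swapping neighbors of adjacent colors and by cancelling factors $i^+i^-$. A *pattern* is a sequence of events together with a rewriting to the empty sequence. Events that cancel each other are *partners*.

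An *instance* of a pattern gives each event a value $x\in\mathbb N$ and replaces $i^\pm$ by $(i^\pm)^{2x+1}$. It is *faithful* if partners have equal values. Faithful instances are equivalent to $\varepsilon$, whichever vertices are looped.

A valence system can store a value at an opening and guess it again at the partner. This raises two difficulties. Logarithmically many values must be accessible, although the control can hold only a few. Moreover, wrong guesses must not be able to cancel each other. We address the first with a recursive pattern and the second with hyperbolic geometry.

**Sweeps.** For a color $i$ and a direction $d=\pm1$, the *zigzag* $Z_h(i,d)$ is the sequence of $h$ openings with colors $i+d,\,i-d,\,i+d,\dots$. It commutes with events of color $i$.

Let $c'\notin\{c,c+d\}$, and let $z_0,\dots,z_m$ be the colors met strictly between $c$ and $c'$ when walking in direction $d$. We define the *sweep* $S_h^{\alpha\beta}(c,c',d)$ for $h\ge0$ and $\alpha,\beta\in\{0,1\}$, and also for $h=-1$ with $\alpha=\beta=1$.

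For $h=-1$ it is empty. For $h=0$ it is $(z_0^-)^\alpha(z_m^+)^\beta$. For $h\ge1$ it is
$$H_0\;\;z_1^+K_0z_0^-\;\;H_1\;\;z_2^+K_1z_1^-\;\;H_2\;\cdots\;z_m^+K_{m-1}z_{m-1}^-\;\;H_m,$$
where
$$H_t=S_{h-1}^{\alpha_t\beta_t}(z_t-d,\,z_t+d,\,-d),\qquad K_t=S_{h-2}^{11}(z_{t+1},\,z_t,\,d).$$
Here $\alpha_0=\alpha$ and $\beta_m=\beta$, and all other $\alpha_t,\beta_t$ are zero. The sweeps $H_t$ and $K_t$ walk the long way around the cycle. Their own values of $m$ are $n-4$ and $n-3$, so both are positive.

**Lemma 7.3.** *The sequence $Z_{h+\alpha}(c,d)\,S_h^{\alpha\beta}(c,c',d)$ rewrites to $Z_{h+\beta}(c',-d)$. Throughout the sweep, the number of pending openings is $h$ or $h+1$. If $m\ge1$, every opening of the initial zigzag is cancelled.*

*Proof.* For $h\le0$ this is immediate. For $h\ge1$, the initial zigzag is $z_0^+Z_{h-1+\alpha}(z_0-d,-d)$. By induction, for each $t<m$ the pending openings evolve as follows.

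| after | pending openings |
|---|---|
| $H_t$ | $z_t^+\,Z_{h-1}(z_{t+1},d)$ |
| $z_{t+1}^+$ | $z_t^+z_{t+1}^+\,Z_{h-1}(z_{t+1},d)$ |
| $K_t$ | $z_t^+z_{t+1}^+\,Z_{h-1}(z_t,-d)$ |
| $z_t^-$ | $z_{t+1}^+\,Z_{h-1}(z_t,-d)$ |

Finally, $H_m$ yields $z_m^+Z_{h-1+\beta}(c',d)=Z_{h+\beta}(c',-d)$.

The count follows because $H_t$ runs above one opening and $K_t$ above two. If $m\ge1$, the first opening of the initial zigzag is cancelled by $z_0^-$, and the others are cancelled in $H_0$. ∎

**Adding a stack.** A *schedule* is a word generated by
$$p\;::=\;\varepsilon\;\mid\;\mathsf{scan}\;p\;\mid\;\mathsf{push}\;p\;\mathsf{pop}\;p.$$
Its *frame* $F(p)$ is defined by
$$\begin{aligned}
F(\varepsilon)&=0^+\;1^+\;0^-\;1^-,\\
F(\mathsf{scan}\;p)&=0^+\;1^+\;0^-\;3^+F(p)3^-\;1^-,\\
F(\mathsf{push}\;p\;\mathsf{pop}\;p')&=0^+\;3^+F(p)3^-\;1^+\;0^-\;3^+F(p')3^-\;1^-.
\end{aligned}$$
Frames have even length and rewrite to the empty sequence.

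Let $F(p)=e_1\cdots e_f$, let $c_j$ be the color of $e_j$, and put $c_0=c_{f+1}=3$. For $r\ge1$, let $R_j=S_r^{00}(c_j,c_{j+1},(-1)^j)$. The only parameters that occur are
$$(3,0,1),\quad(1,0,1),\quad(1,3,1),\quad(0,3,-1),\quad(0,1,-1),\quad(3,1,-1),$$
and these are admissible because $n\ge5$. Define
$$\Pi(p,r)=Z_r(3,1)\;R_0\,e_1\,R_1\cdots e_f\,R_f\;\bar Z,$$
where $\bar Z$ closes the openings of $Z_r(3,-1)$ in reverse order. By Lemma 7.3, each $R_j$ with $j<f$ produces a zigzag that commutes with $e_{j+1}$ and is the initial zigzag of $R_{j+1}$. The last sweep produces $Z_r(3,-1)$. So $\Pi(p,r)$ is a pattern.

**Wrong guesses do not cancel.** The next lemma is the key to the reduction.

**Lemma 7.4.** *An instance of $\Pi(p,r)$ is equivalent to $\varepsilon$ only if it is faithful.*

*Proof.* Since $n\ge5$, the hyperbolic plane contains a regular $n$-gon with right angles. Number its sides counterclockwise. Let $L_i$ be the line through side $i$, let $s_i$ be the reflection in $L_i$, and let $W$ be the group generated by these reflections.

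Let $\xi(i,d)$ be the endpoint of $L_i$ on the circle at infinity that $L_{i+d}$ separates from the polygon. Consecutive lines are perpendicular. The lines $L_{i-1}$ and $L_{i+1}$ have a common perpendicular, so they share no point or endpoint. This gives two facts.

- **(G1)** The reflection $s_i$ fixes both endpoints of $L_i$. The reflections $s_{i\pm1}$ exchange them and commute with $s_i$.
- **(G2)** Around the circle in direction $d$, where $d=1$ is counterclockwise, the $2n$ endpoints appear in the order
$$\dots,\ \xi(i,-d),\ \xi(i-d,d),\ \xi(i+d,-d),\ \xi(i,d),\ \dots$$

An event of color $i$, preceded by events of colors $i_1,\dots,i_t$, is said to be *on* the line $s_{i_1}\cdots s_{i_t}L_i$.

*Step 1: an equation for each line.* Let $M$ be the free abelian group on the set of lines. Map $i^\pm$ to $(\pm L_i,s_i)\in M\rtimes W$, and map letters outside the cycle to the identity. This respects $\equiv$, by (G1) and because the cycle is induced. All exponents in an instance are odd. So if the instance is equivalent to $\varepsilon$, then on every line the signed exponents of the events sum to zero.

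In particular, this holds for all faithful instances. Raising the common value of two partners preserves all these equations, so partners are on the same line. It therefore suffices to show that no line has more than two events. To do so, we assign to each event an endpoint of its line, with distinct events receiving distinct points.

*Step 2: events in a sweep.* For $g\in W$, let $d=1$ if $g$ preserves orientation, and $d=-1$ otherwise. Let $A(g;c,c')$ be the open counterclockwise arc from $g\xi(c,d)$ to $g\xi(c',-d)$.

We give each sweep a *position* in $W$. The position of $R_j$ is $s_{c_1}\cdots s_{c_j}$. Inside a sweep at position $g$, the sweep $H_t$ has position $gs_{z_t}$, and $K_t$ has position $gs_{z_t}s_{z_{t+1}}$. Thus the direction of each sweep agrees with the orientation of its position. The *arc of the sweep* is $A(g;c,c')$.

Rewriting does not change products of reflections. So the events preceding a sweep multiply to its position $g$ followed by its initial zigzag. By the table in Lemma 7.3 and (G1), the sweep's own events $z_t^\pm$ are on the line $gL_{z_t}$. Assign $g\xi(z_t,-d)$ to $z_t^+$ and $g\xi(z_t,d)$ to $z_t^-$.

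Let $h\ge1$. By (G2), these points lie in the arc of the sweep, in the order of their events. By (G1):

- the arc of $H_t$ runs from $g\xi(z_t-d,d)$ to $g\xi(z_t+d,-d)$;
- the arc of $K_t$ runs from $g\xi(z_{t+1},-d)$ to $g\xi(z_t,d)$.

So the assigned points cut the arc of the sweep into the arcs of $H_0,K_0,\dots,H_m$. If $h=0$, then $m\ge1$, and the at most two assigned points are again distinct points of the arc. By induction, all events in a sweep receive distinct points of its arc.

*Step 3: events of the frame.* Assign to $e_j$ the point where the arc of $R_{j-1}$ ends and that of $R_j$ begins. This is an endpoint of the line of $e_j$.

Consider an occurrence of a frame, including the sweeps just before and after it, and let $g$ be the position of the first of these sweeps. We claim that the arcs of its sweeps $R_j$ and the points of its events $e_j$ partition $A(g;3,3)$.

For $F(\varepsilon)$, the endpoints of $gL_0$ and $gL_1$ cut the circle into the four arcs
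$$A(gs_0;0,1),\quad A(gs_0s_1;1,0),\quad A(gs_1;0,1),\quad A(g;1,0).$$
The endpoints of $gL_3$ cut the last of these into $A(g;1,3)$, the arc beyond $gL_3$, and $A(g;3,0)$. Since $A(g;3,3)$ is the complement of the closed arc beyond $gL_3$, the claim holds.

The other frames arise by inserting $3^+F(p')3^-$ at position $g'=gs_0$ or $g'=gs_1$. This replaces $A(g';0,1)$ by
$$A(g';0,3),\quad A(g's_3;3,3),\quad A(g';3,1).$$
These are the three arcs into which the endpoints of $g'L_3$ cut $A(g';0,1)$. The claim follows by induction. Thus all events so far have distinct points in $A(1;3,3)$.

*Step 4: the first and last $r$ events.* These are on the lines $L_4,s_4L_2,\dots$ and $L_2,s_2L_4,\dots$. The reflections $s_2,s_4$ act on $L_3$ as an infinite dihedral group, so these are $2r$ distinct perpendiculars of $L_3$. Assign to each of these events the endpoint of its line that lies outside $A(1;3,3)$. ∎

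**The reduction.** It remains to run a satisfiability test on this storage.

*Proof of Proposition 7.2.* Take an instance of $\mathsf{TWSAT}$ of length $N$, and let $r=\lceil\log N\rceil$. We use a stack of bits and $r+1$ registers of $r$ bits each. Root the tree decomposition and assign each clause to a bag containing its variables. Going downward, give each variable a bit position in the registers, so that variables in a common bag get different positions.

A nondeterministic program visits a bag as follows, starting at the root.

1. For each variable whose topmost bag this is, push the bit at its position and overwrite that position with a guessed value.
2. Check the clauses assigned to this bag.
3. Visit the children.
4. Pop the saved bits and restore them.

When a clause is checked, the positions of its variables hold their guessed values. So the program can succeed iff the formula is satisfiable. Each overwrite, check, or restoration takes one *scan*, in which every register is seen at least once, in any order. The sequence of scans, pushes, and pops is a schedule $p$ of polynomial length that does not depend on the guesses.

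Each $R_j$ has at most $(2n)^{r+2}$ events. As $n$ is fixed, $\Pi(p,r)$ can be computed in polynomial time. We construct a valence system that reads instances of this pattern. Its state holds the current place in the pattern, at most one register, and constantly many further bits.

Initially, one register is in the state and the other $r$ are the values of the initial zigzag, all zero. By Lemma 7.3, the events of each $R_j$ alternate between openings and closings, starting with an opening. At an opening, the system uses the register it holds as the value. At a closing, it guesses a value below $2^r$ and takes it as the content of the register stored at the partner. The pattern determines which register this is. The values in $\bar Z$ are guessed and discarded.

A scan is performed in the sweep between the corresponding frame events $1^+$ and $0^-$. There $m=n-3\ge1$, so every register passes through the state. A push uses its bit as the value of the corresponding $3^+$, and the matching pop guesses the value of $3^-$. All other frame events have value zero.

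The system is acyclic and has polynomial size. By Lemma 7.4, a complete run is accepting iff all retrieved values are correct, that is, iff it describes a successful execution of the program. We choose $k$ to be the maximal length of the label of a run. ∎

Theorem 4.1 now follows. Case 1 is Theorem 3.1, as there are only finitely many graphs up to isomorphism. Case 2 follows from Theorem 3.1 and Proposition 6.1, case 3 from Propositions 6.2 and 7.2, and case 4 from Theorem 3.1 and Proposition 7.1.

*Proof of Corollary 4.3.* Put loops on all vertices. A subset sum instance is then an acyclic valence system, which gives the upper bounds. NP-hardness for four-cycles is due to [12].

For the remaining case, let $G_n$ be the graph group of an induced $n$-cycle with $n\ge5$. Its extension graph is the commutation graph on the conjugates of its generators. Kim and Koberda [10] show that this graph has infinite diameter, and that the graph group of each of its finite induced subgraphs embeds in $G_n$. Hence $G_n*F_2$ embeds in $G_n$, where $F_2=\langle a,b\rangle$ is free.

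We now use the encoding of [5]. Take the acyclic system from Proposition 7.2, number its states topologically, and put $t_q=a^qba^{-q}$. List the elements $t_pwt_q^{-1}$ for the transitions $(p,w,q)$ in increasing order of $p$. The target is $t_{q_{\rm init}}t_{q_{\rm fin}}^{-1}$.

Suppose a subproduct equals the target. The $t_q$ generate a free group freely, so projecting to $F_2$ and counting their exponents shows that the chosen transitions form a unit flow from $q_{\rm init}$ to $q_{\rm fin}$. By acyclicity they form a path, and its label must be trivial. Conversely, every accepting run yields such a subproduct. ∎

## 8 Conclusion

For a fixed storage graph, the complexity of bounded context switching depends only on whether the graph is a clique and on the lengths of its induced cycles. Loops play no role. Long induced cycles without four-cycles give exactly the complexity of $\mathsf{TWSAT}$, which under ETH is neither in P nor NP-complete. If the graph is part of the input, large cliques and large induced matchings are the only further sources of hardness.

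**Open problem: binary context bounds.** We have followed [14] in encoding $k$ in unary. For binary $k$, our algorithm gives an EXPTIME upper bound for every graph without an induced four-cycle. We do not know the exact classification in that setting.
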